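\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.35cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\px}{\partial_x}
\newcommand{\pxx}{\partial^2_{xx}}
\newcommand{\pt}{\partial_t}
\newcommand{\intO}[1]{\int_{\R} #1 \dd x}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Sorting and Aggregate Learning in a PDE Model\\ for Market Entry Games: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bou Dagher, Perepelitsa and Zatorska on sorting and aggregate learning in their kinetic model of market entry games. Sorting follows from one differential inequality for the energy, and aggregate learning from a barrier argument for the average of one logistic function. The proof also gives more: sorting has an algebraic rate, and the mean entry rate converges exactly to its symmetric equilibrium value. Neither a small time step nor a positive lower bound on the entry probability is needed. To make the account self-contained, we include a short proof of existence and uniqueness.
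\end{abstract}

\section{Introduction}

In a market entry game, each of $M$ agents decides whether to enter a market of capacity $M_c$, and entering pays only if few others do so. Arthur's El Farol Bar problem \cite{Arthur} is the standard example. When the game is repeated, adaptation is commonly modeled by reinforcement: each agent has a propensity to enter, which changes by the payoffs received \cite{RothErev, ErevRapoport}. Two effects are then expected:
a) \emph{aggregate learning}, in which the mean number of entrants settles near the capacity;
b) \emph{sorting}, in which the individual propensities move to extreme values.
Duffy and Hopkins \cite{DuffyHopkins} studied both, by stochastic approximation and in experiments.

A drift-diffusion equation for the distribution $f(x,t)$ of propensities was proposed by Perepelitsa \cite{Perepelitsa}, who deduced the two effects from it heuristically. Bou Dagher, Perepelitsa and Zatorska \cite{BPZ} derived the closely related equation \eqref{eq:g} below and analyzed it rigorously. Let $p(x)$ be the probability that an agent of propensity $x$ enters, let $\alpha(t)=\intO{pf}$ be the mean entry rate, and let $\kappa$ be its value in the symmetric equilibrium. Their main result \cite[Theorem 5.1]{BPZ} states that sorting takes place, and that
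\[
\limsup_{t\to+\infty}|\alpha(t)-\kappa|\leq \hat c_p\, p_{min}^{-4}\sqrt\tau ,
\]
provided that $p>p_{min}>0$ and the time step $\tau$ is small. Here $\hat c_p$ depends on bounds for $p'$ and $p''$. Computations by Bou Dagher \cite{BouDagher} indicate that aggregate learning persists when $\inf p=0$.

In \cite{BPZ}, sorting is obtained from the integrability in time of a product of two functionals and of the positive part of its derivative. Aggregate learning requires a dichotomy for $\alpha(t)$, followed by a six-step argument by contradiction. That argument transports an exponentially growing test function along characteristics and estimates two of its logarithmic derivatives. We know of no other proof.

Our aim is to replace these arguments by two observations.

The first is that the nonlocal factor in the diffusion coefficient stays away from zero. It is a positive combination of $(\kappa-\alpha)^2$ and $\alpha(1-\alpha)$, which cannot vanish together. The lower bound in \cite{BPZ} keeps only the second term. With both terms, Nash's classical argument \cite{Nash} applies directly to the energy and gives sorting with a rate.

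The second is that, once sorting is known, the long-time behavior of $\intO{pf}$ depends on the weight $p$ only through its limits at $\pm\infty$. We may therefore replace this weight by a logistic function with the same limits, as flat as we like. For a flat enough weight, transport outweighs diffusion whenever $|\alpha-\kappa|\geq\e$, whatever the value of $\tau$. A barrier argument then gives $\alpha(t)\to\kappa$.

The unknown $g=pf$, the energy identity, the use of a Nash inequality for this model and the exponential weights in the existence theory all come from \cite{BPZ}. So does the underlying picture, in which a persistent drift pushes the mass to one end of the line.

Section \ref{sec:model} recalls the model. Section \ref{sec:existence} begins with the elementary identities satisfied by solutions, and then constructs the solution by a change of time and the contraction principle. Section \ref{sec:ltb} proves the main result, Theorem \ref{thm:long}. Its proof uses only Section \ref{sec:apriori} and no outside result, so a reader who takes existence for granted may skip the rest of Section \ref{sec:existence}. Two statements of \cite{BPZ} need a qualification, and we explain why in Remarks \ref{rem:H2} and \ref{rem:range}.

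\section{The learning process and its kinetic PDE}
\label{sec:model}

Rounds are played at intervals $\tau>0$. An agent of propensity $x\in\R$ enters with probability $p(x)$. If $m$ agents enter, each of them adds $\sqrt\tau\,(M_c-m)$ to their propensity. Throughout, $1<M_c<M$, so that
\begin{equation}\label{eq:kappa}
\kappa=\frac{M_c-1}{M-1}\in\Big(\frac{M_c-1}{M},\frac{M_c}{M}\Big)\subset(0,1).
\end{equation}
We assume only that
\begin{equation}\label{cond:p}
p:\R\to(0,1]\ \text{ is continuous and nondecreasing},
\end{equation}
and we write $p_\pm=\lim_{x\to\pm\infty}p(x)$. Every function $p$ admitted in \cite{BPZ} satisfies \eqref{cond:p}.

Let $f(x,t)$ be the density of the propensity of a randomly chosen agent. In terms of $g=pf$, the kinetic equation derived in \cite[Section 3]{BPZ} reads
\begin{equation}\label{eq:g}
\pt g+c(\alpha)\,p\,\px g-d(\alpha)\,p\,\pxx g=0,\qquad \alpha(t)=\intO{g(x,t)},\qquad g(\cdot,0)=g_0,
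\end{equation}
where
\begin{equation}\label{def:cd}
c(\alpha)=\frac{M-1}{\sqrt\tau}(\kappa-\alpha),\qquad
d(\alpha)=\frac{(M-1)^2}{2}(\kappa-\alpha)^2+\frac{M-1}{2}\,\alpha(1-\alpha).
\end{equation}
Sorting means that
\begin{equation}\label{def:sorting}
\lim_{t\to+\infty}\int_{-R}^R f(x,t)\dd x=0\quad\text{for all }R>0,
\end{equation}
and aggregate learning means that
\begin{equation}\label{def:learning}
\frac{M_c-1}{M}\leq\liminf_{t\to+\infty}\alpha(t)\leq\limsup_{t\to+\infty}\alpha(t)\leq\frac{M_c}{M}.
\end{equation}

\section{Existence results}
\label{sec:existence}

\subsection{A-priori estimates}
\label{sec:apriori}

Set $w(x)=e^{4|x|}$. Let $H\supset V\supset D$ be the Hilbert spaces of functions for which, respectively,
\[
\|u\|_H^2=\intO{\frac{w u^2}{p}},\qquad
\|u\|_V^2=\|u\|_H^2+\intO{w|u'|^2},\qquad
\|u\|_D^2=\|u\|_V^2+\intO{wp|u''|^2}
\]
is finite. The Cauchy--Schwarz inequality and $p\leq1$ give
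\begin{equation}\label{eq:embed}
\|u\|_{L^1}\leq\|u\|_H,\qquad \|u\|_{H^1}\leq\|u\|_V,\qquad \|pu'\|_H\leq\|u\|_V .
\end{equation}
The initial data are those of \cite{BPZ}:
\begin{equation}\label{cond:g0}
g_0\in V,\qquad g_0\geq0,\qquad\intO{\frac{g_0}{p}}=1.
\end{equation}
A \emph{strong solution} is a function $g$ that lies in $H^1(0,T;H)\cap L^2(0,T;D)$ for every $T>0$ and satisfies \eqref{eq:g} almost everywhere. The solutions of \cite[Theorem 4.4]{BPZ} belong to this class. By \eqref{eq:embed}, $g$ is continuous in time with values in $L^1(\R)$, so $\alpha$ is continuous. We always write $f=g/p$.

Both terms of $d$ in \eqref{def:cd} are nonnegative on $[0,1]$. The first vanishes only at $\kappa\in(0,1)$, and the second only at $0$ and $1$. Hence
\begin{equation}\label{eq:d}
0<d_*:=\min_{[0,1]}d\leq d^*:=\max_{[0,1]}d<+\infty.
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $g$ be a strong solution with data \eqref{cond:g0}. Then $f(\cdot,t)$ is a probability density for every $t\geq0$, and so $\alpha(t)\in[p_-,p_+]\subset[0,1]$. The energy $E(t)=\intO{g^2/p}$ is locally absolutely continuous, with
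\begin{equation}\label{eq:energy}
E'=-2d(\alpha)\intO{|\px g|^2}\quad\text{for a.e. }t.
\end{equation}
If $\phi\in C^2(\R)$ and $\phi,\phi',\phi''$ are bounded, then for every $t$
\begin{equation}\label{eq:moment}
\frac{\rm d}{{\rm d}t}\intO{\phi f}=\intO{\big(c(\alpha)\phi'+d(\alpha)\phi''\big)g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=g$ or $z=\min(g,0)$, and multiply \eqref{eq:g} by $2z/p$. For a.e.\ $t$ the functions $z^2$ and $z\,\px g$ belong to $W^{1,1}(\R)$, because $g\in H^1(\R)$ and $z\,\pxx g=(z/\sqrt p)(\sqrt p\,\pxx g)$ is integrable. Integration by parts therefore produces no boundary terms, and
\[
\frac{\rm d}{{\rm d}t}\intO{\frac{z^2}{p}}=-2d(\alpha)\intO{|\px z|^2}.
\]
For $z=g$ this is \eqref{eq:energy}. Let $T_*\in(0,+\infty]$ be the first time at which $d(\alpha(t))$ vanishes. The choice $z=\min(g,0)$ shows that $g\geq0$ for $t<T_*$.

For compactly supported $\phi$, integration by parts gives
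\[
\intO{\phi f(x,t)}-\intO{\phi f(x,0)}=\int_0^t\!\!\intO{\big(c(\alpha)\phi'+d(\alpha)\phi''\big)g}\dd s .
\]
For general $\phi$ and $t<T_*$, apply this to $\phi(x)\chi(x/L)$ and let $L\to+\infty$. Here $\chi\in C_c^\infty(\R)$ equals $1$ near $0$ and is nonincreasing in $|x|$. The right side converges because $g\in C([0,t];L^1)$. For $\phi=1$, monotone convergence on the left gives $\intO{f}=1$. Dominated convergence then gives the identity for every $\phi$, and \eqref{eq:moment} follows since the inner integral is continuous in time.

Thus $\alpha\in[0,1]$ and $d(\alpha)\geq d_*$ on $[0,T_*)$, which forces $T_*=+\infty$.
\end{proof}

\subsection{Main existence result}

\begin{theorem}\label{thm:exist}
Assume \eqref{cond:p} and \eqref{cond:g0}. Then \eqref{eq:g} has a unique strong solution. It belongs to $C([0,+\infty);V)$, and for every $T>0$ there is $C=C(T,M,\kappa,\tau)$ such that
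\begin{align}
\sup_{[0,T]}\|g\|_H^2+\int_0^T\|g\|_V^2\dd t&\leq C\|g_0\|_H^2,\label{est:1}\\
\sup_{[0,T]}\|g\|_V^2+\int_0^T\big(\|\pt g\|_H^2+\|g\|_D^2\big)\dd t&\leq C\|g_0\|_V^2.\label{est:2}
\end{align}
\end{theorem}

\begin{remark}\label{rem:H2}
Theorem \ref{thm:exist} and Lemma \ref{lem:apriori} give all the assertions of \cite[Theorem 4.4]{BPZ}, with one qualification. The unweighted regularity $g\in L^2(0,T;H^2(\R))$ listed there follows from \eqref{est:2} if $\inf wp>0$, in particular if $p_->0$. In general it holds only locally in $x$.

To see this, take $p=(1+e^{-8x})^{-1}$. Let $g_0\geq0$ be smooth, vanish for $x\geq1$, and equal a positive multiple of $e^{9x}(2+\sin e^{-6x})$ for $x\leq0$. After normalization, \eqref{cond:g0} holds and $g_0/p\in L^2$, but $\intO{|g_0'|^2/p}=+\infty$. Suppose that $g\in L^2(0,T;H^2(\R))$. By \eqref{eq:g}, $\pt f$ and hence $f$ lie in $L^2(\R\times(0,T))$. For $L\geq1$ put $\rho=\chi(x/L)/p$, so that $\rho+|\rho'|\leq C/p$. The function $J(t)=\intO{\rho|\px g|^2}$ satisfies
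\[
J=-\intO{g\,\px(\rho\,\px g)},\qquad J'=-2\intO{\pt g\,\px(\rho\,\px g)}.
\]
Hence $J+|J'|\leq C(\|f\|_{L^2}+\|\pt f\|_{L^2})\|g\|_{H^2}\in L^1(0,T)$, with $C$ independent of $L$. So $J(0)$ stays bounded as $L\to+\infty$, a contradiction.
\end{remark}

We prove Theorem \ref{thm:exist} by the usual contraction scheme for semilinear parabolic equations, as in \cite{Henry}. The weight $1/p$ in $H$ absorbs the degeneracy of $p$, and \eqref{eq:d} allows us to absorb $d$ into the time variable. No regularization or compactness argument is needed.

\subsection{The linear problem}

The space $V$ is dense in $H$. Let $A$ be the self-adjoint operator in $H$ associated with the scalar product of $V$: for $u\in V$ and $h\in H$, $Au=h$ means that $(u,\zeta)_V=(h,\zeta)_H$ for all $\zeta\in V$. Taking $\zeta\in C_c^\infty(\R)$, we find
\begin{equation}\label{eq:A}
Au=u-\frac pw(wu')'=u-pu''-4\sgn(x)\,pu'.
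\end{equation}
By \eqref{eq:embed}, the domain of $A$ is contained in $D$. Conversely, if $u\in D$ and $\zeta\in V$, then $wu'\zeta\in W^{1,1}(\R)$, and integration by parts shows that $u$ is in the domain. Thus the domain is $D$. By \eqref{eq:A} and $\|u\|_V\leq\|Au\|_H$, the norms $\|Au\|_H$ and $\|u\|_D$ are equivalent, with absolute constants.

We use the following classical property of operators associated with symmetric forms; see \cite[Th\'eor\`eme 3.6 and Lemme 3.3]{Brezis}. For $u_0\in V$ and $F\in L^2(0,S;H)$, the problem
\begin{equation}\label{eq:linear}
\partial_s u+Au=F,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $H^1(0,S;H)\cap L^2(0,S;D)$. It lies in $C([0,S];V)$, and $\|u\|_V^2$ is absolutely continuous with derivative $2(\partial_su,Au)_H$. Taking the squared norm of both sides of \eqref{eq:linear} therefore gives
\begin{equation}\label{eq:maxreg}
\|u(s)\|_V^2+\int_0^s\big(\|\partial_su\|_H^2+\|Au\|_H^2\big)\dd r=\|u_0\|_V^2+\int_0^s\|F\|_H^2\dd r .
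\end{equation}

\subsection{Fixed point argument}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Step 1.} Change of time.

Redefine $c$ and $d$ outside $[0,1]$, extending them continuously by constants. The proof of Lemma \ref{lem:apriori} applies equally to the modified equation. Solutions of either equation thus have $\alpha\in[0,1]$, and the two equations have the same strong solutions. Now $d_*\leq d\leq d^*$ on $\R$, and $v=c/d$ is bounded and Lipschitz. Let $\ell$ be its Lipschitz constant and let $K=5+\sup|v|$.

Put $s(t)=\int_0^td(\alpha(r))\dd r$ and $u(s(t))=g(t)$. By \eqref{eq:A}, problem \eqref{eq:g} becomes
\begin{equation}\label{eq:u}
\partial_su+Au=B(u):=u-\Big(v\big(\textstyle\intO{u}\big)+4\sgn x\Big)p\,\px u,\qquad u(0)=g_0.
\end{equation}
Conversely, $g$ is recovered from $u$ by means of $t(s)=\int_0^s d\big(\intO{u(r)}\big)^{-1}\dd r$. Both changes of time are $C^1$ and bi-Lipschitz, so it suffices to prove the theorem for \eqref{eq:u}. By \eqref{eq:embed},
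\begin{equation}\label{eq:B}
\|B(u)\|_H\leq K\|u\|_V,\qquad \|B(u)-B(\tilde u)\|_H\leq\big(K+\ell\|\tilde u\|_V\big)\|u-\tilde u\|_V.
\end{equation}

\emph{Step 2.} Contraction.

Let $R\geq2\|g_0\|_V$ and $S=\frac14(K+\ell R)^{-2}$. Let $\mathcal T[u]$ solve \eqref{eq:linear} with $F=B(u)$ and $u_0=g_0$. By \eqref{eq:maxreg} and \eqref{eq:B}, $\mathcal T$ maps the closed ball of radius $R$ in $C([0,S];V)$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point solves \eqref{eq:u} on $[0,S]$.

\emph{Step 3.} Continuation, uniqueness and estimates.

By \eqref{eq:maxreg}, \eqref{eq:B} and Gronwall's inequality, $\|u(s)\|_V^2\leq e^{K^2s}\|g_0\|_V^2$. Since $S$ depends only on $R$, finitely many repetitions of Step 2 reach any given time. The same Gronwall argument, applied to the difference of two solutions, gives uniqueness. Inserting the bound on $\|u\|_V$ into \eqref{eq:maxreg} gives \eqref{est:2}. Finally, the scalar product of \eqref{eq:u} with $2u$ yields $\frac{\rm d}{{\rm d}s}\|u\|_H^2+\|u\|_V^2\leq K^2\|u\|_H^2$, and \eqref{est:1} follows.
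\end{proof}

\section{Long-time behavior}
\label{sec:ltb}

We come to the main result.

\begin{theorem}\label{thm:long}
Let $1<M_c<M$ and $\tau>0$, and let $p$ satisfy \eqref{cond:p}. Let $g=pf$ be a strong solution of \eqref{eq:g} with data \eqref{cond:g0}.
\begin{enumerate}
\item[i)] For all $t>0$ and $R>0$,
\[
\intO{p^{\frac74}(1-p)^{\frac14}f^{\frac74}}\leq(d_*t)^{-\frac38},\qquad
\int_{-R}^Rf\dd x\leq\Big(\frac{2R}{p(-R)}\Big)^{\frac12}(d_*t)^{-\frac14}.
\]
In particular, the sorting condition \eqref{def:sorting} holds.
\item[ii)] As $t\to+\infty$, $\alpha(t)$ converges to the point of $[p_-,p_+]$ nearest to $\kappa$. In particular, if $p_-\leq\kappa\leq p_+$, then
\[
a(t):=\kappa-\alpha(t)\longrightarrow0,
\]
and the aggregate learning condition \eqref{def:learning} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:range}
This contains \cite[Theorem 5.1]{BPZ}, with $0$ in place of the bound $\hat c_p\,p_{min}^{-4}\sqrt\tau$ on $\limsup|a(t)|$. The smallness of $\tau$, the positivity of $p_{min}$ and all conditions on $p'$ and $p''$ are dropped.

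The condition $p_-\leq\kappa\leq p_+$ is implicit in \cite{BPZ}. There $p$ takes values in $(p_{min},1]$ with $p_{min}<\kappa$, and Step 1 of the proof of the last lemma chooses points at which $p>\kappa$ and $p<\kappa$. If $p_{min}$ and $1$ are read as mere bounds on $p$, the estimate for $a(t)$ can fail: with $p\equiv\frac12$, $p_{min}=\frac14$ and $\kappa=\frac34$, one has $a\equiv\frac14$ for every $\tau$. Part ii) identifies the limit in such cases too.
\end{remark}

Each part of the theorem rests on one lemma. The first is Nash's argument.

\begin{lemma}\label{lem:nash}
For all $t>0$, $E(t)\leq(d_*t)^{-1/2}$.
\end{lemma}

\begin{proof}
Since $f$ is a probability density, $0<E=\intO{gf}\leq\|g\|_{L^\infty}$. Since $\intO{g}\leq1$,
\[
g(x,t)^{\frac32}=\frac32\int_{-\infty}^xg^{\frac12}\,\px g\dd x'\leq\frac32\|\px g\|_{L^2}.
\]
Hence $E^3\leq\frac94\|\px g\|_{L^2}^2$. By \eqref{eq:energy} and \eqref{eq:d},
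\[
(E^{-2})'=4d(\alpha)E^{-3}\|\px g\|^2_{L^2}\geq\tfrac{16}{9}d_*\geq d_*,
\]
and it remains to integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}, part i)]
By H\"older's inequality,
\[
\intO{(1-p)^{\frac14}g^{\frac74}}\leq\Big(\intO{g}\Big)^{\frac14}\Big(\intO{g^2}\Big)^{\frac34}\leq E^{\frac34},
\qquad
\int_{-R}^Rf\dd x\leq\Big(\int_{-R}^R\frac{{\rm d}x}{p}\Big)^{\frac12}E^{\frac12}.
\]
Both estimates now follow from Lemma \ref{lem:nash}.
\end{proof}

The second lemma is the barrier argument.

\begin{lemma}\label{lem:barrier}
We have $\displaystyle\liminf_{t\to+\infty}\alpha(t)\geq\min\{\kappa,p_+\}$ and $\displaystyle\limsup_{t\to+\infty}\alpha(t)\leq\max\{\kappa,p_-\}$.
\end{lemma}

\begin{proof}
Given a level $k\neq\kappa$, set
\[
\e=\frac{|\kappa-k|}{2},\qquad\lambda=\frac{(M-1)\e}{\sqrt\tau\,d^*},\qquad
\phi(x)=p_-+\frac{p_+-p_-}{1+e^{-\lambda x}},
\]
and for $y\in\R$ let $m_y(t)=\intO{\phi(x+y)f(x,t)}$. These averages have three properties.
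\begin{enumerate}
\item[(a)] For fixed $y$, $m_y(t)-\alpha(t)\to0$ as $t\to+\infty$. This follows from \eqref{def:sorting}, because $\phi(\cdot+y)-p$ is bounded and tends to $0$ at $\pm\infty$.
\item[(b)] For fixed $t$, $m_y(t)$ is nondecreasing in $y$. It tends to $p_\pm$ as $y\to\pm\infty$, by dominated convergence.
\item[(c)] If $\alpha(t)\leq\kappa-\e$, then $m_y'(t)\geq0$. If $\alpha(t)\geq\kappa+\e$, then $m_y'(t)\leq0$. This follows from \eqref{eq:moment}, because $|\phi''|\leq\lambda\phi'$, while $c(\alpha)\geq\lambda d(\alpha)$ in the first case and $c(\alpha)\leq-\lambda d(\alpha)$ in the second.
\end{enumerate}
By (a), we can fix $t_0$ such that $|m_0-\alpha|\leq\e$ on $[t_0,+\infty)$.

Suppose that $k<\min\{\kappa,p_+\}$. By (b), there is $y\geq0$ with $m_y(t_0)>k$. At any time $t\geq t_0$ at which $m_y(t)\leq k$,
\[
\alpha(t)\leq m_0(t)+\e\leq m_y(t)+\e\leq k+\e=\kappa-\e,
\]
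and so $m_y'(t)\geq0$ by (c). A $C^1$ function that starts above $k$, and has nonnegative derivative wherever it is at most $k$, never falls below $k$. Thus $m_y\geq k$ on $[t_0,+\infty)$, and (a) gives $\liminf\alpha\geq k$.

Suppose that $k>\max\{\kappa,p_-\}$, and choose $y\leq0$ with $m_y(t_0)<k$. If $t\geq t_0$ and $m_y(t)\geq k$, then $\alpha(t)\geq m_y(t)-\e\geq\kappa+\e$, and so $m_y'(t)\leq0$. Thus $m_y\leq k$ on $[t_0,+\infty)$, and $\limsup\alpha\leq k$.

In both cases $k$ was arbitrary, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}, part ii)]
If $p_-\leq\kappa\leq p_+$, Lemma \ref{lem:barrier} says that $\alpha(t)\to\kappa$, and \eqref{def:learning} follows from \eqref{eq:kappa}. Since $p_-\leq\alpha\leq p_+$, the same lemma gives $\alpha(t)\to p_+$ if $\kappa>p_+$, and $\alpha(t)\to p_-$ if $\kappa<p_-$.
\end{proof}

\end{document}
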